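\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\ii{{\bf i}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\curl{\operatorname{curl}}
\def\dive{\operatorname{div}}
\def\Ran{\operatorname{Ran}}
\def\vol{\operatorname{vol}}
\def\Op{\operatorname{Op}}
\def\hc{{\mathcal H}}
\def\Ac{{\mathcal A}}
\def\Bc{{\mathcal B}}
\def\Dc{{\mathcal D}}
\def\Ec{{\mathcal E}}
\def\Kc{{\mathcal K}}
\def\Lc{{\mathcal L}}
\def\Nc{{\mathcal N}}
\def\Pc{{\mathcal P}}
\def\Qc{{\mathcal Q}}
\def\Sc{{\mathcal S}}
\def\Vc{{\mathcal V}}
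\def\Xc{{\mathcal X}}
\def\Yc{{\mathcal Y}}

\begin{document}

\title[The Silver--M\"uller spectrum]{Weyl formula and asymptotically disappearing solutions for Maxwell's equations with the Silver--M\"uller boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider Maxwell's equations outside a smooth bounded obstacle with the absorbing condition $E_{tan}=\nu\wedge B$. This is the critical impedance, which is excluded from the known Weyl formulas for dissipative eigenvalues. For the ball the generator has no eigenvalues in $\Re z<0$. We prove that for almost every small $C^\infty$ perturbation of an arbitrary obstacle, every sector of this half plane contains infinitely many eigenvalues. They obey a Weyl formula whose coefficient is the integral of $|\kappa_1-\kappa_2|$, where $\kappa_1,\kappa_2$ are the principal curvatures. For the same obstacles no nonzero solution vanishes in finite time, and the root vectors span all states whose energy tends to zero. The exceptional set is not empty: the Weyl formula fails for spheroids.
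\end{abstract}

\maketitle

\section{Introduction}

We study the Maxwell system outside an obstacle whose surface impedance equals that of the vacuum. This boundary condition, named after Silver and M\"uller, is the standard absorbing condition of electromagnetism. It is also the case left out by the existing theory of dissipative eigenvalues, because the leading term of that theory vanishes. We show that the spectrum is then governed by the curvature of the boundary and that, for almost every obstacle, it spreads over the whole left half plane.

Let $K\subset\R^3$ be a bounded open set with $C^\infty$ boundary $\Gamma$ and connected exterior $\Omega=\R^3\setminus\bar K$. Let $\nu$ be the unit normal pointing into $\Omega$ and let $\kappa_1,\kappa_2$ be the eigenvalues of the shape operator $S=d\nu$. For a smooth function $\gamma>0$ on $\Gamma$, the problem
\begin{equation}\label{1.1}
\begin{cases}
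\partial_tE=\curl B,\quad \partial_tB=-\curl E&\text{in }\R^+\times\Omega,\\
E_{tan}=\gamma\,\nu\wedge B&\text{on }\R^+\times\Gamma
\end{cases}
\end{equation}
defines a contraction semigroup $V(t)=e^{tG_b}$ in $\hc=L^2(\Omega;\C^6)$. The smooth compactly supported fields satisfying the boundary condition form a core for $G_b$.

\begin{definition}
Let $f\ne0$. The solution $V(t)f$ is \emph{disappearing} if it vanishes for large $t$. It is \emph{asymptotically disappearing} if $G_bf=zf$ with $\Re z<0$. We denote by $\hc_{ad}$ the closed span of the root vectors of $G_b$ with eigenvalues in $\Re z<0$, and we set $\hc_+=\{f\in\hc:\lim_{t\to\infty}V(t)f=0\}$.
\end{definition}

These notions go back to the scattering theory of Lax and Phillips \cite{LP} and to Majda \cite{Ma}. Colombini, Petkov and Rauch constructed asymptotically disappearing solutions outside a ball in \cite{CPR0}. In \cite{CPR1} they proved that the spectrum of $G_b$ in $\Re z<0$ is discrete, that each eigenvalue survives small perturbations of $\Gamma$, and that a single eigenvalue makes the wave operators $W_\pm$ incomplete. They also asked which dissipative problems have no eigenvalues.

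Much more is now known when $\gamma(x)\neq1$ at every point. The eigenvalues are then confined to thin neighborhoods of the imaginary axis and of the negative real axis \cite{CPR2}. Petkov \cite{P2}, extending a result for the ball \cite{CP}, showed that those near the negative axis have counting function
\begin{equation}\label{1.2}
\frac{r^2}{4\pi}\int_\Gamma\big(\max(\gamma,1/\gamma)^2-1\big)\,dS+O(r).
\end{equation}
For $\gamma\equiv1$ the only result we know of is that the ball has no eigenvalues in $\Re z<0$ \cite{CPR2}. The existence of non-real eigenvalues for \eqref{1.1} is raised as an open question in \cite{APZ}.

\emph{From now on $\gamma\equiv1$.} We first say what ``almost every obstacle'' means.

\begin{definition}\label{def:random}
Fix any obstacle as above, with boundary $\Gamma_0$ and normal $\nu_0$. Let $\varphi_k$, $k\ge1$, be a real orthonormal basis of eigenfunctions of $-\Delta_{\Gamma_0}$, ordered by increasing eigenvalue. Let $\sigma_k>0$ satisfy
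\begin{equation}\label{1.3}
\sigma_k=O(k^{-l}),\qquad \log(1/\sigma_k)=O(k^{1/l})\qquad\text{for every }l\ge1,
\end{equation}
and let $\sum\sigma_k\|\varphi_k\|_\infty$ be smaller than the radius of a tubular neighborhood of $\Gamma_0$. An example is $\sigma_k=\delta e^{-(\log k)^2}$ with small $\delta>0$. For independent $\omega_k$, uniformly distributed in $[-1,1]$, set
$$
g_\omega=\sum_k\sigma_k\omega_k\varphi_k,\qquad
\Gamma_\omega=\{x+g_\omega(x)\nu_0(x):x\in\Gamma_0\}.
$$
\end{definition}

The surfaces $\Gamma_\omega$ form a compact family in the $C^\infty$ topology, and this family can be placed in any neighborhood of $\Gamma_0$. For $-\pi/2<\alpha<\beta<\pi/2$ let $\Nc(r;\alpha,\beta)$ be the number of eigenvalues $z$ of $G_b$, counted with algebraic multiplicity, such that $1\le|z|\le r$ and $\alpha\le\arg(-z)\le\beta$. Our main result is a Weyl formula for this function.

\begin{theorem}\label{thm:weyl}
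Let $\Gamma_0$ be arbitrary and $\Gamma=\Gamma_\omega$. For almost every $\omega$ we have, for all $-\pi/2<\alpha<\beta<\pi/2$,
\begin{equation}\label{1.4}
\Nc(r;\alpha,\beta)=\frac{\beta-\alpha}{4\pi^2}\Big(\int_\Gamma|\kappa_1-\kappa_2|\,dS\Big)\,r+o(r),\qquad r\to\infty,
\end{equation}
and the integral is positive.
\end{theorem}

In contrast with \eqref{1.2}, the order of growth is $r$ and the arguments of the eigenvalues are equidistributed. By the perturbation result of \cite{CPR1}, the obstacles having a non-real eigenvalue form an open dense set, and for all of them the wave operators are incomplete. The ball is therefore exceptional.

The second theorem shows that the eigenvalues account for the entire defect of the range of $W_+$. Let $\hc_b$ be the closed span of the eigenvectors of $G_b$ with eigenvalues in $\ii\R$. Georgiev's identity $\overline{\Ran W_+}=\hc_b^\perp\ominus\hc_+$ is recalled in \cite[Section 4]{CPR1}.

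\begin{theorem}\label{thm:complete}
For almost every $\omega$ the following assertions hold for $\Gamma=\Gamma_\omega$.

$(a)$ There are no disappearing solutions.

$(b)$ $\hc_+=\hc_{ad}$. Consequently $\hc=\hc_b\oplus\hc_{ad}\oplus\overline{\Ran W_+}$.
\end{theorem}

Formula \eqref{1.4} does not hold for every obstacle, even among analytic strictly convex ones.

\begin{theorem}\label{thm:rev}
Let $\Gamma$ be a surface of revolution diffeomorphic to the sphere, whose umbilic points form a set of area zero. Let $\kappa_m$ and $\kappa_p$ be the principal curvatures along the meridians and the parallels.

$(a)$ If $0\notin[\alpha,\beta]$, then $\Nc(r;\alpha,\beta)$ is bounded as $r\to\infty$.

$(b)$ If $\kappa_m\ge\kappa_p$ everywhere, then $\Nc(r;\alpha,\beta)$ is bounded for all $\alpha,\beta$.

$(c)$ If $\kappa_m<\kappa_p$ somewhere, then $G_b$ has infinitely many negative eigenvalues.
\end{theorem}

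Oblate spheroids fall under $(b)$ and prolate spheroids under $(c)$. Thus each eigenvalue is stable under perturbations of $\Gamma$, while the asymptotic distribution is not. We make no assertion about eigenvalues with $\arg(-z)\to\pm\pi/2$, and we do not know whether Theorem \ref{thm:complete} holds for every obstacle.

The proofs start from an exact reduction to the boundary. For large $\lambda$ in a sector, the eigenvalues $-\lambda$ of one of the two circular polarizations are the points where an operator
$$
P(\lambda)=\Dc-\lambda\Sc+R(\lambda)
$$
between two complex line bundles on $\Gamma$ is not invertible. Here $\Dc$ is a product of two Cauchy--Riemann operators, $\Sc$ is the Hopf differential, and $R$ is a remainder. Curvature terms of this type appear in the design of absorbing boundary conditions \cite{AB}. On a flat torus, $\Dc-\lambda\Sc$ has the form of the scalar model of magic angles introduced by Galkowski and Zworski \cite{GZ}, see also \cite{DZZ}. The symbol of $\Dc$ takes all complex values, so $P(\lambda)$ is not elliptic with parameter along any ray. The self-adjoint methods behind \eqref{1.2} do not apply.

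That randomness restores the Weyl law for non-self-adjoint operators was discovered by Hager and developed in \cite{HS}, \cite{Sj}, \cite{BS}. From these works we take the general scheme: complex symmetry, a lower bound for a determinant, subharmonicity, and the Borel--Cantelli lemma. There a complex random operator or potential is added to a given operator. Here the equations and the boundary condition are fixed, and the only freedom is a real deformation of $\Gamma$, which enters nonlinearly. The main difficulty is to prove that such deformations suffice to bound $P(\lambda)^{-1}$. For this we compute the first variation exactly, prove that it is nondegenerate on approximate eigenfunctions, and establish an estimate for linear families of complex symmetric matrices.

Section 2 contains the reduction to the boundary and Section 3 the bound for the inverse. Theorems \ref{thm:weyl}, \ref{thm:complete} and \ref{thm:rev} are proved in Sections 4, 5 and 6, respectively.

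\section{The boundary operators $T(\lambda)$ and $P(\lambda)$}

A dot denotes the bilinear product in $\C^3$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ scalar product and norm, on $\Omega$ or on $\Gamma$. When applied to objects defined on $\Gamma$, the operators $\nabla$ and $\dive$ are the surface gradient and divergence.

Let $\Lc_\pm$ be the line bundles on $\Gamma$ formed by the vectors with $\nu\wedge v=\pm\ii v$. Let $\Pi_\pm$ be the orthogonal projections onto them, and $L^2_\pm$, $H^s_\pm$ the spaces of sections. If $e_1$ is a unit tangent vector and $e_2=\nu\wedge e_1$, then $m=(e_1-\ii e_2)/\sqrt2$ spans $\Lc_+$, $\bar m$ spans $\Lc_-$, and $m\cdot m=0$. We decompose
$$
F|_\Gamma=F_++F_-+F_\nu\nu,\qquad F_+=(F\cdot\bar m)m,\quad F_-=(F\cdot m)\bar m .
$$
Put $q=Sm\cdot m$, so that $|q|=|\kappa_1-\kappa_2|/2$.

Let $\Xc\subset H(\curl,\Omega)$ be the completion of $C^\infty_{(0)}(\bar\Omega;\C^3)$ for the norm $\|F\|+\|\curl F\|+\|F_+\|+\|F_-\|$. For $F,U\in\Xc$, Green's formula reads
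\begin{equation}\label{green}
\int_\Omega(\curl F\cdot U-F\cdot\curl U)\,dx=-\ii\int_\Gamma(F_+\cdot U_--F_-\cdot U_+)\,dS.
\end{equation}
In particular $2\Im(\curl F,F)=\|F_-\|^2-\|F_+\|^2$. If $f=(\curl+\ii\lambda)F$, this gives
\begin{equation}\label{energy}
2\Re\lambda\,\|F\|^2+\|F_-\|^2=\|F_+\|^2+2\Im(f,F),
\end{equation}
and hence
\begin{equation}\label{energy2}
\|F\|^2+\|F_-\|^2\le\|F_+\|^2+\|f\|^2\qquad\text{for }\Re\lambda\ge1.
\end{equation}

In the unknowns $(E\pm\ii B)/\sqrt2$ we have $G_b=G^+\oplus G^-$, where
$$
G^\pm=\mp\ii\curl,\qquad D(G^\pm)=\{F\in\Xc:F_\mp=0\}.
$$
Indeed, the two descriptions agree on smooth fields. By \eqref{green}, $G^+\oplus G^-$ is a closed dissipative extension of $G_b$, and $G_b$ is maximal dissipative. Since $G^-$ is the complex conjugate of $G^+$, it is enough to study $G^+$.

\begin{proposition}\label{prop:T}
Let $\Re\lambda>0$. For $a\in L^2_+$ there is a unique $F=\Kc(\lambda)a\in\Xc$ with $\curl F=-\ii\lambda F$ and $F_+=a$. The operator $T(\lambda):L^2_+\to L^2_-$, $T(\lambda)a=F_-$, is a contraction, is analytic in $\lambda$, and is symmetric:
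\begin{equation}\label{sym}
\int_\Gamma Ta\cdot c\,dS=\int_\Gamma a\cdot Tc\,dS,\qquad a,c\in L^2_+.
\end{equation}
The families $G^++\lambda$ and $T(\lambda)$ fail to be invertible at the same points, with the same multiplicities in the sense of \cite{GS}. For $\Re\lambda\ge1$,
\begin{equation}\label{res}
\|(G^++\lambda)^{-1}\|\le1+\|T(\lambda)^{-1}\|.
\end{equation}
\end{proposition}

\begin{proof}
Define $\Ac_\pm(\lambda):\Xc\to L^2(\Omega;\C^3)\times L^2_\pm$ by $\Ac_\pm F=((\curl+\ii\lambda)F,F_\pm)$. By \eqref{energy}, $\Ac_+$ is injective with closed range. On $D(G^-)$ the operator $\ii(\curl+\ii\lambda)=G^--\lambda$ is invertible. Hence the range contains all $(f,0)$, and therefore all $(f,a)$ with smooth $a$. So $\Ac_+(\lambda)$ is an isomorphism. This defines $\Kc$ and $T$, and \eqref{energy} and \eqref{green} give $\|T\|\le1$ and \eqref{sym}.

The operator $\Ac_-\Ac_+^{-1}$ is block triangular with diagonal entries $I$ and $T(\lambda)$. The trace $F\mapsto F_-$ has the right inverse $b\mapsto\overline{\Kc(1)\bar b}$, which identifies $\Xc$ with $D(G^+)\times L^2_-$. In this splitting $\Ac_-$ is block triangular with diagonal entries $\ii(G^++\lambda)$ and $I$. This proves the assertion on invertibility and multiplicities.

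Finally, if $U=\Ac_+^{-1}(\ii f,0)$, then $(G^++\lambda)^{-1}f=U-\Kc T^{-1}U_-$. So \eqref{res} follows from \eqref{energy2}.
\end{proof}

By \eqref{sym}, $T^*b=\overline{T\bar b}$. Thus $T$ is invertible as soon as it is bounded from below. We put $\|T^{-1}\|=\infty$ when it is not.

Let $N(\lambda)f=-\partial_\nu u|_\Gamma$, where $u$ is the decaying solution of $\Delta u=\lambda^2u$ in $\Omega$ with $u|_\Gamma=f$. We let $N$ act on each Cartesian component of a vector. For sections $a$ of $\Lc_+$ and $b$ of $\Lc_-$ set
\begin{gather*}
\Dc a=\Pi_-\nabla\dive a,\qquad \Sc a=\Pi_-Sa,\qquad R(\lambda)a=\Pi_-N(\lambda a+\nu\dive a),\\
P(\lambda)=\Dc-\lambda\Sc+R(\lambda),\\
M_0b=\lambda^2b-\Pi_-\nabla\dive b-\lambda\Pi_-Sb,\qquad M(\lambda)b=M_0b+\Pi_-N(\lambda b-\nu\dive b).
\end{gather*}
In the frames $m,\bar m$, the operator $\Sc$ is multiplication by $q$, and $\Dc$ is elliptic with principal symbol $-\frac12(\xi_1-\ii\xi_2)^2$. Like $T$, the operator $\Dc$ is symmetric in the sense of \eqref{sym}.

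\begin{lemma}\label{lem:PM}
Let $\Re\lambda>0$ and let $a,b$ be smooth with $Pa+Mb=0$. Then $Ta=b$, the field $F=\Kc a$ is smooth on $\bar\Omega$, and $\lambda F_\nu=\dive(a-b)$.
\end{lemma}

\begin{proof}
Let $F$ be the decaying solution of $\Delta F=\lambda^2F$ with boundary value $a+b+\lambda^{-1}\nu\dive(a-b)$, and put $W=\curl F+\ii\lambda F$. We must show that $W=0$. On $\Gamma$ we have
$$
\nu\cdot\curl F=-\dive(\nu\wedge F),\qquad
\nu\wedge\curl F=\nabla F_\nu-SF_{tan}-(\partial_\nu F)_{tan}.
$$
The first identity gives $W_\nu=0$. The second gives $\lambda\Pi_-(\nu\wedge W)=Pa+Mb=0$, so $W_-=0$. With $w=\dive F$ in $\Omega$, we have $\curl W-\ii\lambda W=\nabla w$ and $\dive W=\ii\lambda w$. Hence $(\nabla w,W)=\ii\bar\lambda\|w\|^2$, and
$$
\Re\lambda\,(\|W\|^2+\|w\|^2)=\Im(\curl W,W)=-\tfrac12\|W_+\|^2\le0.\qedhere
$$
\end{proof}

Fix $\theta<\pi/2$ and put $\Sigma_\theta=\{|\arg\lambda|\le\theta\}$. Constants may depend on $\theta$. They are uniform when $\Gamma$ ranges over the compact family $\{\Gamma_\omega\}$.

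\begin{lemma}\label{lem:est}
For large $\lambda\in\Sigma_\theta$ the operator $M:H^2_-\to L^2_-$ is invertible, and
\begin{gather}
\|Mb\|\le C|\lambda|^2\|b\|_{H^2},\qquad \|M^{-1}b\|\le C|\lambda|^{-2}\|b\|,\label{Mest}\\
\|Ra\|\le C\big(\|a\|+|\lambda|^{-1}\|a\|_{H^2}\big),\qquad
\|a\|_{H^2}\le C\big(\|Pa\|+|\lambda|\,\|a\|\big).\label{Rest}
\end{gather}
If $\phi\in C^\infty(\Gamma;\R)$ is fixed and $0\le\mu\le C_1|\lambda|^{1/2}$, then \eqref{Rest} also holds for $R_\mu=e^{-\mu\phi}Re^{\mu\phi}$ and $P_\mu=e^{-\mu\phi}Pe^{\mu\phi}$, with constants depending on $\phi$ and $C_1$.
\end{lemma}

\begin{proof}
In $\Sigma_\theta$ the Dirichlet problem for $\lambda^2-\Delta$ is elliptic with parameter. The standard parametrix (see \cite[Section 3]{V} and \cite[Section 2]{P1}) shows that $N$ is a scalar pseudodifferential operator with parameter, of order one, with principal symbol $\tau=(\lambda^2+|\xi|^2)^{1/2}$. Here order $k$ means that the $\partial_x^\alpha\partial_\xi^\beta$ derivatives of the symbol are $O((|\lambda|+|\xi|)^{k-|\beta|})$, and $\Re\tau\ge c(|\lambda|+|\xi|)$.

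Since $m\cdot m=0$ and $m\cdot\partial_{x_j}m=0$, the first two terms of the symbol expansion of $u\mapsto m\cdot N(um)$ vanish. So $\Pi_-N\Pi_+$ has order $-1$, and its $L^2$ norm is $O(|\lambda|^{-1})$. Since $m\cdot\nu=0$, the operator $f\mapsto m\cdot N(f\nu)$ has symbol $\sum_j\partial_{\xi_j}\tau\;m\cdot D_{x_j}\nu$ modulo order $-1$. As $\tau\partial_\xi\tau$ is linear in $\xi$,
$$
\|\Pi_-N(f\nu)\|\le C|\lambda|^{-1}\|f\|_{H^1}.
$$
This proves the bound for $R$. The second inequality in \eqref{Rest} then follows from the ellipticity of $\Dc$. The principal symbol with parameter of $M$ is
$$
\lambda^2+\tfrac12|\xi|^2+\lambda\tau=\tfrac12(\lambda+\tau)^2.
$$
It is elliptic, which gives the assertions on $M$.

For the last statement, extend $\phi$ to a compactly supported function which is constant along the normals near $\Gamma$. Then $e^{-\mu\phi}Ne^{\mu\phi}$ is the Dirichlet-to-Neumann map of $\lambda^2-(\nabla+\mu\nabla\phi)^2$. Since $\mu/|\lambda|\to0$, this operator is uniformly coercive and elliptic with parameter. The same calculation applies with $\xi$ replaced by $\xi-\ii\mu\,d\phi$ in $\tau$. The additional terms in the bound for $R_\mu a$ are at most $C|\lambda|^{-1}(\mu\|a\|_{H^1}+\mu^2\|a\|)$, and interpolation gives \eqref{Rest} again.
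\end{proof}

\begin{corollary}\label{cor:T}
For large $\lambda\in\Sigma_\theta$ we have $T=-M^{-1}P$. For fixed $\lambda$, this is an elliptic pseudodifferential operator of order zero and $T^*T-I$ has order $-1$. The algebraic multiplicity of an eigenvalue $-\lambda$ of $G^+$ equals the multiplicity of $\lambda$ for the family $P:H^2_+\to L^2_-$.
\end{corollary}

\begin{proof}
The formula follows from Lemma \ref{lem:PM}. For fixed $\lambda$, the principal symbols of $P$ and $M$ both have modulus $|\xi|^2/2$. By ellipticity the Jordan chains of $T$ and $P$ are smooth, so they coincide. Now apply Proposition \ref{prop:T}.
\end{proof}

\section{Perturbations of the obstacle, invertibility of $T(\lambda)$}

Write $T_\omega$ for the operator associated with $\Gamma_\omega$. For $\eta>0$ let
$$
{\mathcal O}_\eta=\big\{\omega:\ \text{the set }\{x\in\Gamma_\omega:|q(x)|<\eta\}\text{ has area at most }\epsilon_0\big\},
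$$
where $\epsilon_0>0$ is a constant, independent of $\eta$, fixed in Lemma \ref{lem:nondeg}. The aim of this section is the following estimate.

\begin{theorem}\label{thm:inv}
For every $\eta>0$ and all sufficiently large $\lambda\in\Sigma_\theta$,
$$
{\mathbb P}\big(\omega\in{\mathcal O}_\eta,\ \|T_\omega(\lambda)^{-1}\|>\exp|\lambda|^{1/10}\big)\le\exp\big(-\tfrac15|\lambda|^{1/10}\big).
$$
\end{theorem}

In the next three lemmas $\Gamma=\Gamma_\omega$ is fixed, $\lambda\in\Sigma_\theta$ is large, and $0<\rho\le|\lambda|^{-6}$. Let $\Yc\subset L^2_+$ be the spectral subspace of $T^*T$ for the interval $[0,\rho]$. By Corollary \ref{cor:T} it has finite dimension and consists of smooth sections. The antilinear map $a\mapsto\overline{Ta}$ has square $T^*T$, so it preserves $\Yc$.

\begin{lemma}\label{lem:Y}
We have $\dim\Yc\le C|\lambda|$, and every unit vector $a\in\Yc$ satisfies
$$
\|a\|_{H^2}\le C|\lambda|,\qquad\|Ta\|_{H^2}\le C|\lambda|\rho^{1/2},\qquad\|\Dc a-\lambda\Sc a\|\le C.
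$$
\end{lemma}

\begin{proof}
Let $X$ be the maximum of $\|a\|_{H^2}$ over the unit sphere of $\Yc$. Since $\overline{Ta}\in\Yc$, we have $\|Ta\|_{H^2}\le X\rho^{1/2}$. By \eqref{Mest}, $\|Pa\|=\|MTa\|\le CX/|\lambda|$. Now \eqref{Rest} gives $X\le C|\lambda|$, and then $\|Pa\|+\|Ra\|\le C$. The bound for the dimension follows from $X\le C|\lambda|$ and the Weyl law on $\Gamma$.
\end{proof}

For $a,c\in\Yc$ introduce the function
$$
\Qc(a,c)=\dive a\,\dive c+\lambda\,Sa\cdot c.
$$
Put $J=\lceil|\lambda|^9\rceil$. At the point $x=x_0+g_\omega(x_0)\nu_0(x_0)$ of $\Gamma$ set $\psi_k(x)=\varphi_k(x_0)\,\nu_0(x_0)\cdot\nu(x)$.

\begin{lemma}\label{lem:nondeg}
There are $\epsilon_0,c_0>0$ with the following property. If $\omega\in{\mathcal O}_\eta$ and $\lambda$ is large in terms of $\eta$, then
$$
\sum_{k\le J}\Big|\int_\Gamma\psi_k\,\Qc(a,a)\,dS\Big|^2\ge c_0^2\|a\|^4,\qquad a\in\Yc.
$$
\end{lemma}

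\begin{proof}
Let $\|a\|=1$ and $\Qc=\Qc(a,a)$. We first show that $\|\Qc\|_{L^1}\ge1$. Suppose the contrary.

The Levi-Civita connection preserves $\Lc_+$. Hence $\dive a=\bar m\cdot\nabla_ma$ and $\nabla_aa=a\dive a$. It follows that
$$
\dive(a\otimes a)=2a\dive a,\qquad
\dive\dive(a\otimes a)=2\Qc+2a\cdot(\Dc a-\lambda\Sc a).
$$
By Lemma \ref{lem:Y}, the last expression is bounded in $L^1$ independently of $\lambda$. On sections of $\Lc_+\otimes\Lc_+$ the operator $\dive\dive$ is elliptic, with symbol $-(\xi\cdot m)^2$. Operators of order at most $-1$ on $\Gamma$ have kernels $O(|x-y|^{-1})$, so they map $L^1$ to $L^{3/2}$. Applying a parametrix, we obtain
\begin{equation}\label{3.1}
\big\||a|^2\big\|_{L^{3/2}}+\|a\dive a\|_{L^1}\le C_0,
\end{equation}
with $C_0$ independent of $\lambda$, $\eta$ and $\omega$. Choose $\epsilon_0=(2C_0)^{-3}$. H\"older's inequality gives $\int_{|q|<\eta}|a|^2dS\le1/2$.

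On the other hand, $|Sa\cdot a|=|q||a|^2$. Treating separately the points where $|\dive a|$ is larger or smaller than $|\lambda q|^{1/2}|a|$, we find
$$
|\lambda q|\,|a|^2\le|\Qc|+|\lambda q|^{1/2}|a\dive a|.
$$
Therefore
$$
\int_{|q|\ge\eta}|a|^2dS\le(|\lambda|\eta)^{-1}+C_0(|\lambda|\eta)^{-1/2}<\tfrac12
$$
for large $\lambda$. This contradicts $\|a\|=1$, so $\|\Qc\|_{L^1}\ge1$.

The integrals in the statement are the coefficients, in the basis $\varphi_k$, of a function $\tilde\Qc$ on $\Gamma_0$. This function is the pull-back of $\Qc$ times a smooth factor with uniform upper and positive lower bounds. Thus $\|\tilde\Qc\|\ge2c_0$ for some $c_0>0$. Multiplication maps $H^1\times H^1$ into $H^{1/2}$, so Lemma \ref{lem:Y} and interpolation give $\|\tilde\Qc\|_{H^{1/2}}\le C|\lambda|^2$. The coefficients with $k>J$ therefore have $\ell^2$ norm at most $CJ^{-1/4}|\lambda|^2$, which is less than $c_0$ for large $\lambda$.
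\end{proof}

The next lemma is a variation formula of Hadamard type. It shows that $\Qc$ describes the effect of a deformation of $\Gamma$.

\begin{lemma}\label{lem:var}
Let $\omega'=\omega+\rho y$, where $y\in[-1,1]^J$ acts on the first $J$ coordinates. Define a symmetric bilinear form on $\Yc$ by
\begin{equation}\label{pencil}
A(y)(a,c)=\frac\lambda\rho\int_\Gamma a\cdot Tc\,dS-\sum_{k\le J}y_k\sigma_k\int_\Gamma\psi_k\,\Qc(a,c)\,dS.
\end{equation}
If $\|T_{\omega'}(\lambda)^{-1}\|>\rho^{-2}$, then there is $a\in\Yc$ with $\|a\|\ge1/2$ such that
$$
|A(y)(a,c)|\le C|\lambda|^3\rho^{1/2}\|c\|,\qquad c\in\Yc.
$$
\end{lemma}

\begin{proof}
We have $g_{\omega'}-g_\omega=O(\rho)$ in $C^\infty$. By the implicit function theorem $\Gamma_{\omega'}=\{x+\psi(x)\nu(x):x\in\Gamma\}$, where $\psi=O(\rho)$ in $C^\infty$ and
\begin{equation}\label{3.3}
\psi=\rho\sum_{k\le J}y_k\sigma_k\psi_k+O(\rho^2).
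\end{equation}
Extend $\psi\nu$ to a compactly supported vector field $Z$ which is $O(\rho)$ in $C^\infty$. Then $\Phi(x)=x+Z(x)$ maps $\Omega$ onto the exterior of $\Gamma_{\omega'}$.

By hypothesis there is a smooth solution of $\curl F'=-\ii\lambda F'$ in $\Phi(\Omega)$ with $\|F'_+\|=1$ and $\|F'_-\|\le\rho^2$. By \eqref{energy2}, $\|F'\|\le1$. The field $\tilde F=(d\Phi)^t(F'\circ\Phi)$ satisfies
$$
\curl\tilde F=-\ii\lambda(I+e)\tilde F,\qquad I+e=\det(d\Phi)\,(d\Phi)^{-1}(d\Phi)^{-t},
$$
where $e=e_0+O(\rho^2)$ and $e_0=(\dive Z)I-dZ-(dZ)^t$.

On $\Gamma$, the vector $d\Phi\,m=m+\psi Sm+(m\cdot\nabla\psi)\nu$ is tangent to $\Gamma_{\omega'}$. Write it as $\alpha m'+\beta\bar m'$, where $m'=m+O(\rho)$ is a unit vector of the bundle $\Lc_+$ of $\Gamma_{\omega'}$. Then $\alpha=1+O(\rho)$, and taking the bilinear square gives $\beta=\psi q+O(\rho^2)$. Since $\tilde F\cdot m=\alpha F'\cdot m'+\beta F'\cdot\bar m'$ and $\tilde F\cdot\bar m=\bar\alpha F'\cdot\bar m'+\bar\beta F'\cdot m'$, the section $\tilde a=\tilde F_+$ satisfies
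\begin{equation}\label{3.4}
\|\tilde a\|=1+O(\rho),\qquad\|\tilde F_--\psi\Sc\tilde a\|\le C\rho^2.
\end{equation}
By \eqref{energy2},
$$
\|\tilde F-\Kc\tilde a\|+\|\tilde F_--T\tilde a\|\le C|\lambda|\rho.
$$
In particular $\|T\tilde a\|\le C|\lambda|\rho$. Let $a$ be the orthogonal projection of $\tilde a$ on $\Yc$ and put $F=\Kc a$. By the definition of $\Yc$,
\begin{equation}\label{3.5}
\|\tilde a-a\|+\|\tilde F-F\|\le C|\lambda|\rho^{1/2},
\end{equation}
and so $\|a\|\ge1/2$.

Let $c\in\Yc$ be a unit vector and $U=\Kc c$. Green's formula \eqref{green} gives
$$
\int_\Gamma\tilde a\cdot Tc\,dS=\int_\Gamma\tilde F_-\cdot c\,dS+\lambda\int_\Omega e\tilde F\cdot U\,dx.
$$
On the left we may replace $\tilde a$ by $a$, because $\overline{Tc}\in\Yc$. With \eqref{3.4} and \eqref{3.5} we get
\begin{equation}\label{3.6}
\int_\Gamma a\cdot Tc\,dS=\int_\Gamma\psi\,Sa\cdot c\,dS+\lambda\int_\Omega e_0F\cdot U\,dx+O(|\lambda|^2\rho^{3/2}).
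\end{equation}
Now $e_0F\cdot U=-\sum_{j,k}\partial_jZ_k\,\Xi_{jk}$, where $\Xi_{jk}=F_jU_k+F_kU_j-\delta_{jk}F\cdot U$. Since $F$ and $U$ are divergence free, the divergence of $\Xi$ is $-F\wedge\curl U-U\wedge\curl F=0$. Hence
$$
\int_\Omega e_0F\cdot U\,dx=\int_\Gamma\psi\,\Xi\nu\cdot\nu\,dS=\int_\Gamma\psi\,(F_\nu U_\nu-a\cdot Tc-Ta\cdot c)\,dS.
$$
By Lemma \ref{lem:PM}, $\lambda F_\nu=\dive(a-Ta)$ and $\lambda U_\nu=\dive(c-Tc)$. Multiply \eqref{3.6} by $\lambda$, and on the right estimate the terms containing $Ta$ or $Tc$ by Lemma \ref{lem:Y}. The result is
$$
\lambda\int_\Gamma a\cdot Tc\,dS=\int_\Gamma\psi\,\Qc(a,c)\,dS+O(|\lambda|^3\rho^{3/2}).
$$
It remains to insert \eqref{3.3} and divide by $\rho$.
\end{proof}

The same change of variables shows that $\|T_\omega(\lambda)^{-1}\|^{-1}$ is continuous in $(\omega,\lambda)$. So the sets considered in this section are measurable.

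We now estimate the least singular value $s_{\min}$ of a family like \eqref{pencil}. The lemma below is a quantitative form of Bertini's theorem for linear systems of quadrics. Bounding a condition number through the volume of a tube around the singular set is a classical idea, see \cite{De}. We use the inequality of Brudnyi and Ganzburg \cite{BG}: if $H$ is a polynomial of degree $j$, ${\mathbb B}\subset\R^J$ is a convex body and $Y\subset{\mathbb B}$ has positive measure, then
\begin{equation}\label{remez}
\sup_{\mathbb B}|H|\le\big(4J\vol{\mathbb B}/\vol Y\big)^j\sup_Y|H|.
\end{equation}

\begin{lemma}\label{lem:matrix}
Let $A(y)=A_0+\sum_{k=1}^Jy_kA_k$, where the $A_k$ are complex symmetric $d\times d$ matrices. Assume that for some $\epsilon>0$,
$$
\sum_{k=1}^J|A_ka\cdot a|^2\ge\epsilon^2|a|^4,\qquad a\in\C^d.
$$
Then for every unit cube $Q\subset\R^J$ and every $t>0$,
$$
\vol\{y\in Q:s_{\min}(A(y))\le t\}\le128\,d^2J^{3/2}\,t/\epsilon.
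$$
\end{lemma}

\begin{proof}
Put $p(y)=\det A(y)$ and $s(y)=s_{\min}(A(y))$ for $y\in\C^J$.

First, $p\not\equiv0$. Choose $y$ where the rank of $A(y)$ is maximal, and suppose that $A(y)a=0$ with $a\ne0$. Pick $k$ with $A_ka\cdot a\ne0$ and a complement $Y$ of the kernel. The form $A(y)$ is nondegenerate on $Y$. So the determinant of the form $A(y)+uA_k$ on $Y\oplus\C a$ has a simple zero at $u=0$, which contradicts maximality.

Next, $p$ has a complex zero within distance $s(y)/\epsilon$ of each point $y$. Let $0<\epsilon'<\epsilon$ and, as in Ekeland's principle, let $z$ minimize $s(z)+\epsilon'|z-y|$ over $\C^J$. Suppose that $s(z)>0$. By Takagi's factorization there is a unit vector $a$ with $A(z)a=s(z)\bar a$. Choose a unit vector $v\in\C^J$ such that $\sum v_kA_ka\cdot a$ is real and at most $-\epsilon$. For small $u>0$,
$$
s(z+uv)^2\le|A(z+uv)a|^2\le s(z)^2-2u\epsilon s(z)+O(u^2).
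$$
Thus $s(z+uv)\le s(z)-\epsilon u+O(u^2)$, which contradicts minimality. Hence $s(z)=0$ and $\epsilon'|z-y|\le s(y)$. Let $\epsilon'\to\epsilon$.

It remains to estimate the volume of the set $Q_\delta$ of points $y\in Q$ such that $p(y)\ne0$ and $p(y+z)=0$ for some $z\in\C^J$ with $|z|\le\delta=t/\epsilon$. For such $y$ write $p(y+z)/p(y)=1+\sum_{j=1}^dH_j(z)$, with $H_j$ homogeneous of degree $j$. At the zero, $|H_j(z)|\ge2^{-j}$ for some $j$. The identity
$$
H_j(z)=\frac{2^j}{2\pi}\int_0^{2\pi}H_j(\Re z\cos\vartheta+\Im z\sin\vartheta)\,e^{\ii j\vartheta}\,d\vartheta
$$
shows that $\sup_{\mathbb B}|H_j|\ge(4\delta)^{-j}$, where ${\mathbb B}$ is the real unit ball. By \eqref{remez}, $|H_j(v)|\ge(32J\delta)^{-j}$ on a subset of ${\mathbb B}$ of at least half its volume. Up to sign, $H_j(v)$ is the $j$-th elementary symmetric function of the reciprocal roots of $u\mapsto p(y+uv)$. For $v$ in that subset this polynomial therefore has a root with $|u|\le32dJ\delta$.

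Now fix $v\in{\mathbb B}\setminus\{0\}$, and consider the points $y\in Q$ with $p(y)\ne0$ for which such a root exists. On each line parallel to $v$ they lie in at most $d$ intervals of length $64dJ\delta$. The projection of $Q$ on $v^\perp$ has volume at most $J^{1/2}$. By Fubini's theorem, $\frac12\vol Q_\delta\le64d^2J^{3/2}\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Let $1/\rho$ be the integer part of $\exp(\frac12|\lambda|^{1/10})$. Fix the coordinates $\omega_k$ with $k>J$, and divide $[-1,1]^J$ into cubes of side $\rho$. In a cube which meets ${\mathcal O}_\eta$, choose a base point $\omega\in{\mathcal O}_\eta$. The points of this cube are $\omega'=\omega+\rho y$, with $y$ in a unit cube containing $0$.

If $\|T_{\omega'}(\lambda)^{-1}\|>\exp|\lambda|^{1/10}$, then Lemma \ref{lem:var} shows that $\Yc\ne\{0\}$ and $s_{\min}(A(y))\le C|\lambda|^3\rho^{1/2}$, where $A(y)$ is the matrix of \eqref{pencil} in an orthonormal basis of $\Yc$. By Lemmas \ref{lem:Y} and \ref{lem:nondeg}, we may apply Lemma \ref{lem:matrix} with $d\le C|\lambda|$ and $\epsilon=c_0\min_{k\le J}\sigma_k$. Such points $\omega'$ therefore occupy a proportion of the cube at most
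$$
C|\lambda|^5J^{3/2}\rho^{1/2}\max_{k\le J}\sigma_k^{-1}.
$$
By \eqref{1.3} this is less than $\exp(-\frac15|\lambda|^{1/10})$ for large $\lambda$. Sum over the cubes and integrate in the remaining coordinates.
\end{proof}

\begin{corollary}\label{cor:as}
For almost every $\omega$, the umbilic points of $\Gamma_\omega$ form a set of area zero, and the estimate
\begin{equation}\label{good}
\|T_\omega(\lambda)^{-1}\|\le\exp|\lambda|^{1/10}
\end{equation}
has the following two properties.

$(i)$ For each $w\in{\mathbb Q}+\ii{\mathbb Q}$ with $\Re w>0$, it holds at $\lambda=nw$ for all large integers $n$.

$(ii)$ For each $\theta<\pi/2$, the set of $\lambda\in\Sigma_\theta$ with $n\le|\lambda|\le n+1$ where it fails has area $O(n^{-l})$ for every $l$.
\end{corollary}

\begin{proof}
Fix $x_0\in\Gamma_0$. The 2-jets of finitely many $\varphi_k$ span all 2-jets at $x_0$, so the 2-jet of $g_\omega$ at $x_0$ has an absolutely continuous law. For a given 1-jet, the second fundamental form is a bijective affine function of the Hessian. Hence the point of $\Gamma_\omega$ above $x_0$ is almost surely not umbilic, and Fubini's theorem gives the first assertion. In particular, for each $\theta$ the union of the sets ${\mathcal O}_{1/j}$ has probability one.

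On each ${\mathcal O}_{1/j}$, property $(i)$ follows from Theorem \ref{thm:inv} and the Borel--Cantelli lemma. For $(ii)$, apply first Fubini's theorem and Markov's inequality. It is enough to use countably many values of $\theta$.
\end{proof}

\section{The distribution of the eigenvalues of $G_b$}

Fix $\omega$ as in Corollary \ref{cor:as}. Let $U$ be an open disc with closure in $\Re w>0$. For a large integer $n$ and $w\in U$, put $h=n^{-1/2}$ and
$$
\Pc(w)=h^2P(nw)=A(w)+h^2R(nw),\qquad A(w)=h^2\Dc-w\Sc.
$$
The semiclassical principal symbol of $A(w)$ is $p_w=-\frac12(\xi_1-\ii\xi_2)^2-wq$. By \eqref{Rest},
\begin{equation}\label{4.1}
\|h^2Ra\|\le Ch^2\big(\|a\|+\|h^2\Dc a\|\big).
\end{equation}
We use the semiclassical calculus as presented in \cite{Z}.

Fix $L\ge1+4\sup_{U\times\Gamma}|wq|$. Let $\Lambda$ and $\Lambda'$ be the spectral projectors of $h^4\Dc^*\Dc$ and $h^4\Dc\Dc^*$ for the interval $[0,L^2]$. Then $\Dc\Lambda=\Lambda'\Dc$. By the symmetry of $\Dc$ the two projectors are complex conjugate, so they have the same rank. This rank is asymptotic to $n(2\pi)^{-2}\vol{\mathbb B}_L$, where ${\mathbb B}_L=\{|\xi|^2\le2L\}\subset T^*\Gamma$.

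Write $\Pc$ as a block matrix, the index $1$ referring to the ranges of these projectors and the index $2$ to their complements. By \eqref{4.1} and a Neumann series, $\Pc_{22}$ is invertible for large $n$, and $\Pc_{22}^{-1}$ and $h^2\Dc\Pc_{22}^{-1}$ are uniformly bounded in $L^2$. The Schur complement
$$
\Ec(w)=\Pc_{11}-\Pc_{12}\Pc_{22}^{-1}\Pc_{21}:\ \Ran\Lambda\to\Ran\Lambda'
$$
is analytic and uniformly bounded in $U$. We take its determinant in orthonormal bases. By Corollary \ref{cor:T}, the zeros of $\det\Ec$ are the points $w$ for which $-nw$ is an eigenvalue of $G^+$, and the multiplicities agree. Moreover $\Ec^{-1}=\Lambda\Pc^{-1}\Lambda'$ and $P^{-1}=-T^{-1}M^{-1}$, so that
\begin{equation}\label{4.2}
\|\Ec(w)^{-1}\|\le\|T(nw)^{-1}\|
\end{equation}
for large $n$. Let $s_j(w)$ be the singular values of $\Ec(w)$.

\begin{lemma}\label{lem:sing}
Let $w\in U$. For every continuous function $f$ on $[0,\infty)$,
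\begin{equation}\label{4.3}
\lim_{n\to\infty}\frac1n\sum_jf(s_j(w))=\frac1{(2\pi)^2}\int_{{\mathbb B}_L}f(|p_w|)\,dx\,d\xi.
\end{equation}
For large $n$ we also have
\begin{equation}\label{4.4}
\#\{j:s_j(w)\le t\}\le Ctn,\qquad t\ge h^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\delta>0$ and $\chi\in C_0^\infty(\R;[0,1])$, equal to $1$ on $[0,L^2]$ and to $0$ on $[L^2+\delta,\infty)$. The operators $X=\chi(h^4\Dc^*\Dc)$ and $X'=\chi(h^4\Dc\Dc^*)$ are $h$-pseudodifferential with the same principal symbol $\chi(|\xi|^4/4)$. Thus $X'\Sc-\Sc X=O(h)$, and
$$
\Pc_{21}=-w(I-\Lambda')\Sc X\Lambda+O(h^2)=-w(X'-\Lambda')\Sc\Lambda+O(h).
$$
For large $n$ the operators $X-\Lambda$ and $X'-\Lambda'$ have rank at most $C\delta n$. Hence $\Ec\Lambda$ differs from $X'AX$ by an operator of norm $O(h)$ plus an operator of rank at most $C\delta n$. Apply the Weyl law to the self-adjoint operator $(X'AX)^*X'AX$, use the min-max principle, and let $\delta\to0$. Since the level sets of $|p_w|$ have measure zero, we obtain
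$$
\frac1n\#\{j:s_j(w)>t\}\to\frac1{(2\pi)^2}\vol\big({\mathbb B}_L\cap\{|p_w|>t\}\big),\qquad t>0.
$$
Together with the asymptotics of the rank of $\Lambda$, this proves \eqref{4.3}.

For \eqref{4.4} we may assume that $t$ is small. For $u\in\Ran\Lambda$, the section $a=u-\Pc_{22}^{-1}\Pc_{21}u$ satisfies $\Pc a=\Ec u$ and $\|a\|\ge\|u\|$. By \eqref{4.1} there is thus a space $Y$, whose dimension is the left side of \eqref{4.4}, on which $\|Aa\|\le2t\|a\|$.

Let $\chi_0\in C_0^\infty(\R;[0,1])$ equal $1$ on $[0,1]$. For $h^{1/4}\le\epsilon\le1$ put $\chi_\epsilon=\chi_0(|p_w|^2/\epsilon^2)$ and $b=(1-\chi_\epsilon)p_w^{-1}$. The symbols $\chi_\epsilon$ and $\epsilon b$ are bounded in the class $S^{-2}_{1/4}$. Therefore
$$
\|\Op_h(b)\|\le C_2/\epsilon,\qquad\Op_h(b)A=I-\Op_h(\chi_\epsilon)+O(h^{1/4}),
$$
with $C_2\ge1$. Taking $\epsilon=8C_2t$, we get $\|\Op_h(\chi_\epsilon)a\|\ge\frac12\|a\|$ on $Y$. Hence
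$$
\dim Y\le4\|\Op_h(\chi_\epsilon)\|_{HS}^2\le Cn\vol\{|p_w|\le C\epsilon\}\le C'n\epsilon.
$$
In the last step we used that $\{\zeta\in\C:|\zeta^2+c|\le\epsilon\}$ has area at most $\pi\epsilon$ for every $c\in\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Put $I_\Gamma=\int_\Gamma|\kappa_1-\kappa_2|\,dS$. It is positive by Corollary \ref{cor:as}. Consider
$$
u_n(w)=\frac1n\log|\det\Ec(w)|,\qquad u(w)=\frac1{(2\pi)^2}\int_{{\mathbb B}_L}\log|p_w|\,dx\,d\xi.
$$
For $|c|\le2L$, Jensen's formula gives
$$
\int_{|\zeta|^2\le2L}\log|1+c\zeta^{-2}|\,d^2\zeta=\int_{|\zeta|^2\le|c|}\log\frac{|c|}{|\zeta|^2}\,d^2\zeta=\pi|c|.
$$
With $\zeta=\xi_1-\ii\xi_2$ and $c=2wq$, this yields
\begin{equation}\label{4.5}
u(w)={\rm const}+\frac{I_\Gamma}{4\pi}|w|.
\end{equation}

The functions $u_n$ are subharmonic and uniformly bounded from above. Applying \eqref{4.3} to $f(s)=\log\max(s,\delta)$ and letting $\delta\to0$, we get $\limsup u_n\le u$ at every point of $U$.

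Let now $w\in U\cap({\mathbb Q}+\ii{\mathbb Q})$. By \eqref{4.2} and Corollary \ref{cor:as}$(i)$, all $s_j(w)$ exceed $\exp(-Cn^{1/10})$ for large $n$. Since $h^{1/4}=n^{-1/8}$, the bound \eqref{4.4} implies
$$
\frac1n\sum_{s_j\le\delta}\log\frac\delta{s_j}=\frac1n\int_0^\delta\#\{j:s_j\le t\}\frac{dt}t\le C\delta+Cn^{1/10-1/8}.
$$
With \eqref{4.3}, this shows that $u_n(w)\to u(w)$.

By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{H}, every subsequence of $u_n$ has a further subsequence converging in $L^1_{loc}(U)$ to a subharmonic function $v$. Along it $\limsup u_n\le v$ everywhere, with equality almost everywhere. Thus $v\le u$ almost everywhere and $v\ge u$ on a dense set. Since $v$ is upper semicontinuous and $u$ is continuous, $v\ge u$ everywhere. We conclude that $u_n\to u$ in $L^1_{loc}(U)$.

Let $-\lambda_j$ be the eigenvalues of $G^+$, repeated according to multiplicity. Apply $\Delta/2\pi$ and use \eqref{4.5}. Since $U$ is arbitrary,
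$$
\frac1n\sum_j\delta_{\lambda_j/n}\longrightarrow\frac{I_\Gamma}{8\pi^2}\,d|w|\,d(\arg w)
$$
vaguely in $\Re w>0$. The same limit holds with the integer $n$ replaced by a real $r\to\infty$, because $r/\lfloor r\rfloor\to1$. Hence the number of $\lambda_j$ with $r/2<|\lambda_j|\le r$ and $\alpha\le\arg\lambda_j\le\beta$ is $(\beta-\alpha)I_\Gamma r/(16\pi^2)+o(r)$. Summing over dyadic intervals, we find that $G^+$ contributes $(\beta-\alpha)I_\Gamma r/(8\pi^2)+o(r)$ to $\Nc(r;\alpha,\beta)$. The eigenvalues of $G^-$ are the numbers $-\bar\lambda_j$, and they contribute the same amount.
\end{proof}

\begin{remark}
Sections 2--4 do not use that $\Omega$ is unbounded. Formula \eqref{1.4} therefore holds also for almost every bounded cavity with the Silver--M\"uller condition on its wall.
\end{remark}

\section{Disappearing solutions and the space $\hc_+$}

We keep $\omega$ as in Corollary \ref{cor:as}. It suffices to prove Theorem \ref{thm:complete} for $G^+$, so in this section $V(t)$, $\hc_+$ and $\hc_{ad}$ refer to that operator. Part $(a)$ follows from the resolvent bound, in the spirit of \cite{LRT}.

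\begin{proof}[Proof of Theorem \ref{thm:complete}$(a)$]
Suppose that $V(t_0)f=0$. Then $(G^++n)\int_0^{t_0}e^{nt}V(t)f\,dt=-f$. By \eqref{res} and Corollary \ref{cor:as}$(i)$, the integral has norm $O(\exp n^{1/10})$. For $0<\delta<t_0$ it follows that the sequence
$$
\int_0^{t_0-\delta}e^{nt}V(t+\delta)f\,dt,\qquad n=1,2,\dots,
$$
is bounded. By the theorem on bounded moments \cite{Mi}, a continuous function $g$ on $[0,t_1]$ vanishes if the sequence $\int_0^{t_1}e^{nt}g(t)\,dt$ is bounded. Hence $V(\delta)f=0$, and letting $\delta\to0$ gives $f=0$.
\end{proof}

For $(b)$ we combine the characteristic function of Sz.-Nagy and Foia\c s \cite{NF} with a Phragm\'en--Lindel\"of argument of Keldysh type. We need a rough bound for $T^{-1}$ which is valid up to the imaginary axis.

\begin{lemma}\label{lem:rough}
There is an entire function $d\not\equiv0$ such that
\begin{equation}\label{5.1}
|d(\lambda)|\,\|T(\lambda)^{-1}\|\le\exp\big(C(1+|\lambda|)^9\big)\qquad\text{if }\Re\lambda>0,\ d(\lambda)\ne0.
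\end{equation}
Moreover, the $L^2$ norm of $\log\|T(\lambda)^{-1}\|$ on the half disc $\{\Re\lambda>0,\ |\lambda|<r\}$ grows at most polynomially in $r$.
\end{lemma}

\begin{proof}
Let $\Vc(\lambda)$ be the single layer operator on $\Gamma$, with kernel $e^{-\lambda|x-y|}/(4\pi|x-y|)$. For $\Re\lambda>0$ it is an isomorphism $L^2\to H^1$, and $N\Vc=\frac12-\Vc'$, where the kernel of $\Vc'$ is obtained by applying $\partial_{\nu(x)}$. Define an entire family
\begin{gather*}
\Bc(\lambda):H^2_+\times L^2(\Gamma;\C^3)\to H^1(\Gamma;\C^3)\times L^2_-,\\
\Bc(a,\zeta)=\big(\Vc\zeta-\lambda a-\nu\dive a,\ \ \Dc a-\lambda\Sc a+\Pi_-(\tfrac12-\Vc')\zeta\big).
\end{gather*}
For $\Re\lambda>0$, elimination of $\zeta$ shows that $\Bc$ is invertible exactly when $P$ is. In particular $\Bc(\lambda_0)$ is invertible for some large integer $\lambda_0$.

For $\Re\lambda\ge-1$ and bounded $x$, the function $(e^{-\lambda|x|}-e^{-\lambda_0|x|})/|x|$ is Lipschitz, and its derivatives of order at most two are $O((1+|\lambda|)^3/|x|)$. Hence $\Bc(\lambda)-\Bc(\lambda_0)$ maps into $H^2\times H^1_-$ with norm $O((1+|\lambda|)^3)$. So $\Bc(\lambda)\Bc(\lambda_0)^{-1}-I$ obeys the same bound in the Schatten class of order three. Let $d(\lambda)=\det_3(\Bc(\lambda)\Bc(\lambda_0)^{-1})$. Then $d(\lambda_0)=1$, and Carleman's inequality \cite[XI.9]{DS} gives
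$$
|d(\lambda)|+\|d(\lambda)\Bc(\lambda)^{-1}\|\le\exp\big(C(1+|\lambda|)^9\big),\qquad\Re\lambda\ge-1.
$$

Let $\Re\lambda>0$ and $d(\lambda)\ne0$. By Lemma \ref{lem:PM}, the zero order operator $-P^{-1}M$ is a right inverse of $T$, and by symmetry it is the inverse. For smooth $b$ put $a=T^{-1}b$ and $\zeta=\Vc^{-1}(\lambda(a+b)+\nu\dive(a-b))$. Then
$$
\Bc(a,\zeta)=(\lambda b-\nu\dive b,\ -M_0b).
$$
Thus the norm of $T^{-1}$ in $H^2$ is at most $C(1+|\lambda|)^2\|\Bc^{-1}\|$. By symmetry the same holds in $H^{-2}$, and by interpolation in $L^2$. This proves \eqref{5.1}.

For large $r$, the function $Cr^{18}-\log|d|$ is nonnegative and superharmonic in the disc $|\lambda-r^2|<r^2+1$, and it equals $Cr^{18}$ at $\lambda_0$. The half disc in the statement lies in this disc, at distance at least $1/2$ from its boundary. Each Poisson kernel or Green function of the disc has $L^2$ norm on the half disc bounded by a fixed power of $r$ times its value at $\lambda_0$. The Riesz representation therefore gives a polynomial bound for $\log|d|$ in $L^2$. Since $\|T^{-1}\|\ge1$, the last assertion follows from \eqref{5.1}.
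\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}$(b)$]
The space $\hc_+$ is closed and contains $\hc_{ad}$. Let $f\in\hc_+$ be orthogonal to $\hc_{ad}$. We must show that $f=0$.

Consider $\partial_tU=-\ii\curl U$ with $U(0)=f$ and $U_-=b$, where $b$ is smooth with compact support in $t>0$. For initial data in $D(G^+)$, formula \eqref{green} gives $\frac d{dt}\|U\|^2=\|U_-\|^2-\|U_+\|^2$. By density $U_+$ is defined in $L^2(\R^+;L^2_+)$ for all initial data, and
\begin{equation}\label{5.2}
\int_0^\infty\|U_+\|^2dt\le\|f\|^2+\int_0^\infty\|b\|^2dt.
\end{equation}
Since $f\in\hc_+$, equality holds when $b=0$. The Laplace transform of $U_+$ is $y+\Theta\hat b$, where
$$
y(\lambda)=\big((\lambda-G^+)^{-1}f\big)_+,\qquad\Theta(\lambda)=T(\bar\lambda)^*.
$$
Replace $b$ by $\epsilon b$ in \eqref{5.2} and let $\epsilon\to0$ in $\C$. We find that $y$ is orthogonal to every $\Theta\hat b$ in the Hardy space of the right half plane. Therefore $\Theta(\ii k)^*y(\ii k)$, $k\in\R$, is the boundary value of a function $\tilde y$ in the Hardy space of the left half plane. Put
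$$
\Psi(\lambda)=\big(\Theta(\lambda)^{-1}y(\lambda),\ \tilde y(-\bar\lambda)\big),\qquad\Re\lambda>0.
$$

We claim that the meromorphic function $\Psi$ has no poles. Green's formula gives $(y(\lambda),a)=(f,\Kc(\bar\lambda)a)$ for $a\in L^2_+$. Hence, for $b\in L^2_-$,
$$
(\Theta(\lambda)^{-1}y(\lambda),b)=(f,\Kc(\bar\lambda)T(\bar\lambda)^{-1}b).
$$
If $F\in\Xc$ is a fixed field with $F_-=b$, then
$$
\Kc(\lambda)T(\lambda)^{-1}b=F+\ii(G^++\lambda)^{-1}(\curl+\ii\lambda)F.
$$
The polar parts of this function take values in $\hc_{ad}$, which is orthogonal to $f$. This proves the claim.

Next, $\Psi$ extends to an entire function. The pointwise bound for Hardy functions gives
\begin{equation}\label{5.3}
|\Psi(\lambda)|\le C\,\|T(\bar\lambda)^{-1}\|/\Re\lambda.
\end{equation}
Near a point $\ii k_0$ with $d(-\ii k_0)\ne0$, the operator $\Theta^{-1}$ is bounded by \eqref{5.1}. There $\Psi(\epsilon+\ii k)$ converges in $L^1_{loc}$, as $\epsilon\to0$, to
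$$
\big(\Theta^{-1}y,\Theta^*y\big)(\ii k)=\|y(\ii k)\|^2.
$$
This limit is real, so $\Psi$ continues across the axis by $\Psi(-\bar\lambda)=\overline{\Psi(\lambda)}$. The remaining points $\ii k_0$ are isolated. Near such a point $|\Psi(\lambda)|\le C|\lambda-\ii k_0|^{-l}|\Re\lambda|^{-1}$ for some $l$. The mean value inequality for $\log|\Psi|$ on discs of radius $|\lambda-\ii k_0|/2$ shows that the singularity is at most a pole. It is removable, since $\Psi$ is integrable on $\ii\R$.

Finally, apply the mean value inequality for $\log|\Psi|$ on discs of radius one. By \eqref{5.3} and Lemma \ref{lem:rough}, $\Psi$ has finite order. In a sector $\Sigma_\theta$ we can do better. The part of the disc where \eqref{good} fails at $\bar\lambda$ contributes $O(1)$, by Corollary \ref{cor:as}$(ii)$, Lemma \ref{lem:rough} and the Cauchy--Schwarz inequality. Hence
$$
\log|\Psi(\lambda)|\le C_\theta(1+|\lambda|)^{1/10},\qquad\pm\lambda\in\Sigma_\theta.
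$$
Taking $\theta$ close to $\pi/2$ and using the Phragm\'en--Lindel\"of principle in the two remaining sectors, we see that $\Psi$ has exponential type zero. So has its primitive, which is bounded on $\ii\R$ and is therefore constant. Thus $\Psi=0$ and $y=0$. Equality in \eqref{5.2} for $b=0$ now gives $f=0$.
\end{proof}

\section{Obstacles of revolution}

Let $\Gamma$ be as in Theorem \ref{thm:rev}. Write its metric as $ds^2+r(s)^2d\vartheta^2$, $0\le s\le\ell$, where $|r'|\le1$ and $r$ vanishes at the end points. Orient $\vartheta$ so that $m=(e_s-\ii e_\vartheta)/\sqrt2$ spans $\Lc_+$. Then $q=(\kappa_m-\kappa_p)/2$ is real, and smoothness at the poles gives $|q|\le C_3r^2$.

The operators $P$, $M$ and $T$ commute with the rotations about the axis. Hence $\ker P(\lambda)$ is spanned by sections of the form $u(s)e^{\ii k\vartheta}m$, which we call modes of index $k$. For $k\ne0$ an exponential weight removes the spectrum, a phenomenon related to Seeley's example \cite{Se}.

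\begin{proposition}\label{prop:modes}
For large $\lambda\in\Sigma_\theta$, the kernel of $P(\lambda)$ consists of modes of index zero.
\end{proposition}

\begin{proof}
Reversing $s$ and $\vartheta$ changes the sign of $k$, so it is enough to exclude $k\ge1$. The function $\phi(s)=\int_0^sr$ is smooth on $\Gamma$. For $\mu>0$ put $\Dc_\mu=e^{-\mu\phi}\Dc e^{\mu\phi}$. For a smooth section $v=u(s)e^{\ii k\vartheta}m$ one computes
$$
m\cdot\Dc_\mu v=\tfrac12e^{\ii k\vartheta}L_2L_1u,\qquad L_j=\partial_s+\beta_j,\qquad
\beta_1=\frac{k+r'}r+\mu r,\quad\beta_2=\frac kr+\mu r.
$$
Let $w=(\mu+\mu^2r^2)^{1/2}$ and $x=\mu r^2$. Then
$$
\beta_j-\frac{r'}{2r}\ge\frac{1+x}{2r},\qquad
\frac{|w'|}w\le\frac x{r(1+x)}\le\frac{1+x}{4r},\qquad\frac{1+x}r\ge w.
$$
Let $f$ be $u$ or $L_1u$. Both are bounded, so integration by parts produces no boundary terms, and for $0\le l\le3$ we get
$$
\Re\int(L_jf)\bar f\,w^lr\,ds=\int\Big(\beta_j-\frac{r'}{2r}-\frac{lw'}{2w}\Big)|f|^2w^lr\,ds\ge\frac18\int|f|^2w^{l+1}r\,ds.
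$$
Use this with $(j,l,f)=(1,3,u)$ and with $(j,l,f)=(2,1,L_1u)$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{6.1}
\|w^2v\|\le128\,\|\Dc_\mu v\|.
\end{equation}

Suppose that $Pa=0$, where $a$ is a mode of index $k$. Take $\mu^2=256C_3|\lambda|$ and $v=e^{-\mu\phi}a$. Then $\Dc_\mu v=\lambda\Sc v-R_\mu v$ and $128\|\lambda\Sc v\|\le\frac12\|w^2v\|$. Lemma \ref{lem:est} gives $\|v\|_{H^2}\le C|\lambda|\|v\|$, and then $\|R_\mu v\|\le C\|v\|$. Now \eqref{6.1} implies $\mu\|v\|\le\|w^2v\|\le C\|v\|$, with $C$ independent of $k$ and $\lambda$. So $v=0$ for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rev}]
Suppose that $(a)$ or $(b)$ fails. Then there are $\lambda_n\to\infty$, in the given sector or its conjugate, and unit modes $a_n=u_n(s)m$ with $P(\lambda_n)a_n=0$. By \eqref{Rest},
\begin{equation}\label{6.2}
\|\Dc a_n-\lambda_n\Sc a_n\|\le C.
\end{equation}
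The section $u_n\bar m$ is smooth, being the image of $a_n$ under the reflection $\vartheta\mapsto-\vartheta$. Taking the scalar product with it gives
$$
\|\dive a_n\|^2+\lambda_n\int_\Gamma q\,|a_n|^2dS=O(1).
$$
In case $(a)$ we have $|\Im\lambda_n|\ge c|\lambda_n|$, and the imaginary part shows that the second term is bounded. In case $(b)$ its real part is nonnegative. In both cases $\|\dive a_n\|$ is bounded. Since $\dive$ is elliptic on $\Lc_+$, the sequence $a_n$ is bounded in $H^1$, and a subsequence converges in $L^2$ to a unit section $a$. Dividing \eqref{6.2} by $\lambda_n$ and passing to the limit in distributions, we get $\Sc a=0$. This is impossible because $q\ne0$ almost everywhere.

For $(c)$ we count negative eigenvalues, as in \cite{P2}. Let $\lambda$ be real and large, and write $T(\lambda)(um)=(T_0(\lambda)u)\bar m$ for $u=u(s)$. The reflection, followed by complex conjugation, preserves the equation $\curl F=-\ii\lambda F$. So $T_0$ is real, and by \eqref{sym} it is self-adjoint in $L^2(r\,ds)$.

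Since $\dive(um-u\bar m)=0$, the second order terms cancel in $P(um)+M(u\bar m)$. The identity
$$
T(um)-u\bar m=-M^{-1}\big(P(um)+M(u\bar m)\big)
$$
then shows that $T_0-I$ is compact. Thus $T_0(\lambda)$ has a finite number $n_-(\lambda)$ of negative eigenvalues, and $n_-$ is constant on every interval where $T_0$ is invertible.

For fixed smooth $a$ and $b$ we have $\lambda^{-1}Pa\to-\Sc a$ and $\lambda^{-2}Mb\to2b$ as $\lambda\to+\infty$. With \eqref{Mest}, this gives $2\lambda T_0(\lambda)u\to qu$ for $u\in C_0^\infty(0,\ell)$. Take spaces of arbitrarily large finite dimension of such functions supported in $\{q<0\}$. It follows that $n_-(\lambda)\to\infty$. Hence $T(\lambda)$ has a kernel for an unbounded set of real $\lambda$, and Proposition \ref{prop:T} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APZ} J. H. Adler, V. Petkov and L. T. Zikatanov, \emph{Numerical approximation of asymptotically disappearing solutions of Maxwell's equations}, arXiv:1205.7046.

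\bibitem{AB} X. Antoine and H. Barucq, \emph{Microlocal diagonalization of strictly hyperbolic pseudodifferential systems and application to the design of radiation conditions in electromagnetism}, SIAM J. Appl. Math. 61 (2001).

\bibitem{BS} W. Bordeaux Montrieux and J. Sj\"ostrand, \emph{Almost sure Weyl asymptotics for non-self-adjoint elliptic operators on compact manifolds}, arXiv:0903.2937.

\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR Izv. 7 (1973).

\bibitem{CP} F. Colombini and V. Petkov, \emph{Weyl formula for the negative dissipative eigenvalues of Maxwell's equations}, arXiv:1705.09583.

\bibitem{CPR0} F. Colombini, V. Petkov and J. Rauch, \emph{Incoming and disappearing solutions for Maxwell's equations}, Proc. Amer. Math. Soc. 139 (2011), 2163--2173.

\bibitem{CPR1} F. Colombini, V. Petkov and J. Rauch, \emph{Spectral problems for non elliptic symmetric systems with dissipative boundary conditions}, J. Funct. Anal. 267 (2014), arXiv:1303.3743.

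\bibitem{CPR2} F. Colombini, V. Petkov and J. Rauch, \emph{Eigenvalues for Maxwell's equations with dissipative boundary conditions}, Asymptot. Anal. 99 (2016), arXiv:1506.02555.

\bibitem{De} J. W. Demmel, \emph{The probability that a numerical analysis problem is difficult}, Math. Comp. 50 (1988).

\bibitem{DS} N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part II}, Interscience, 1963.

\bibitem{DZZ} S. Dyatlov, H. Zeng and M. Zworski, \emph{WKB structure in a scalar model of flat bands}, arXiv:2508.18021.

\bibitem{GZ} J. Galkowski and M. Zworski, \emph{An abstract formulation of the flat band condition}, arXiv:2307.04896.

\bibitem{GS} I. C. Gohberg and E. I. Sigal, \emph{An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR Sb. 13 (1971).

\bibitem{HS} M. Hager and J. Sj\"ostrand, \emph{Eigenvalue asymptotics for randomly perturbed non-selfadjoint operators}, Math. Ann. 342 (2008), arXiv:math/0601381.

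\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{LRT} I. Lasiecka, M. Renardy and R. Triggiani, \emph{Backward uniqueness for thermoelastic plates with rotational forces}, Semigroup Forum 62 (2001).

\bibitem{LP} P. D. Lax and R. S. Phillips, \emph{Scattering theory for dissipative hyperbolic systems}, J. Funct. Anal. 14 (1973), 172--235.

\bibitem{Ma} A. Majda, \emph{Disappearing solutions for the dissipative wave equation}, Indiana Univ. Math. J. 24 (1975).

\bibitem{Mi} J. Mikusi\'nski, \emph{Operational Calculus}, Pergamon Press, 1959.

\bibitem{P1} V. Petkov, \emph{Location of eigenvalues for the wave equation with dissipative boundary conditions}, arXiv:1504.06408.

\bibitem{P2} V. Petkov, \emph{Asymptotic of the dissipative eigenvalues of Maxwell's equations}, arXiv:2204.11779.

\bibitem{Se} R. Seeley, \emph{A simple example of spectral pathology for differential operators}, Comm. Partial Differential Equations 11 (1986).

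\bibitem{Sj} J. Sj\"ostrand, \emph{Eigenvalue distribution for non-self-adjoint operators on compact manifolds with small multiplicative random perturbations}, arXiv:0809.4182.

\bibitem{NF} B. Sz.-Nagy and C. Foia\c s, \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, 1970.

\bibitem{V} G. Vodev, \emph{Transmission eigenvalue-free regions}, Comm. Math. Phys. 336 (2015).

\bibitem{Z} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
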